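\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\CAP}{\mathsf{C}}
\newcommand{\snr}{\mathsf{S}}
\newcommand{\inr}{\mathsf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

\begin{document}

\title{On the Capacity-Achieving Input of the AWGN Channel with Arbitrary Random-Phase Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the structure of the optimal input of a power-constrained complex Gaussian channel that is also disturbed by interference of uniformly random phase. The law of the interference amplitude is arbitrary, provided that the total noise has finite entropy. We show that either the interference is Gaussian, or at every power the optimal input is carried by concentric rings, finitely many in any bounded set. The number of rings is finite below a threshold power and infinite above it. The threshold is the point at which the slope of the capacity crosses the tail exponent of the noise. We also prove a converse to Shannon's result for Gaussian noise: among circularly symmetric noises of finite entropy and finite capacity, Gaussian noise is the only one for which a Gaussian input is optimal. These results hold for isotropic noise in every complex dimension. For the real channel we prove discreteness whenever the interference is non-constant and has no bounded density. The usual step of inverting the channel kernel fails when the characteristic function of the noise has zeros, as it does for radar interference. We replace it by an analysis of the complex zeros of the output density.
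\end{abstract}

\section{Introduction}

A receiver in a shared band sees thermal noise together with the emissions of other systems. For a band shared with radar, Shahi, Tuninetti and Devroye~\cite{STD} modeled the interference as a term $\sqrt{\inr}e^{i\Theta}$ of fixed amplitude and uniform phase, and asked which input achieves capacity. In practice the radar may be pulsed, its signal may fade, and several emitters may be active at once. The feature common to all these cases is that the interferer is not phase-locked to the receiver.

This paper retains only that feature and answers two questions: (i) for which noise is a Gaussian input optimal, and (ii) what form does the optimal input take otherwise?

\subsection{Past Work}

A Gaussian input is optimal in Gaussian noise~\cite{shannon}. In other additive noise it loses at most half a bit per real dimension~\cite{ZE}; see also~\cite{ihara,GKM}. These bounds do not identify the noises for which the loss is zero.

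Smith~\cite{smith} proved that the optimal input of the peak-limited Gaussian channel is discrete. His method was carried to the complex channel in~\cite{SBD} and to other noises in~\cite{tchamkerten}. Under an average power constraint alone, Das~\cite{das} obtained bounded support for heavy-tailed real noise. Fahs, Ajeeb and Abou-Faycal~\cite{FAA} studied discreteness for real noise densities satisfying smoothness conditions. In~\cite{FA}, the support is shown to be bounded or unbounded according as the input cost grows faster or slower than the logarithm of the reciprocal noise density. Complex Gaussian mixture noise is treated in~\cite{vu}, radar interference in~\cite{STD}, and uniform noise in~\cite{zhang}.

Without a peak constraint, Smith's method meets the following obstacle. If the optimal input is not discrete, the output density $f$ satisfies
\begin{equation}
\E[\psi(x+N)]=0\ \text{ for all } x,\qquad \psi(y):=\log f(y)+\lambda|y|^2+\text{const},
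\label{eq:intro}
\end{equation}
where $N$ is the noise and $\lambda$ is a Lagrange multiplier. One would like to conclude that $\psi=0$, so that the output is Gaussian. This is immediate if the characteristic function of $N$ has no zeros. For the radar channel, however,
\begin{equation}
\E\big[J_0(k|x+N|)\big]=e^{-k^2/4}J_0(k\sqrt{\inr})\,J_0(k|x|),
\label{eq:null}
\end{equation}
which vanishes identically whenever $k\sqrt{\inr}$ is a zero of the Bessel function $J_0$. The Hankel transform argument of~\cite{STD} inverts the kernel on integrable functions. The function $\psi$ need not be integrable, and~\eqref{eq:null} shows that the kernel is not invertible on bounded functions. A further argument is therefore needed even for that channel.

\subsection{Contributions}

We remove this obstacle for all circularly symmetric interference, with no assumption on its characteristic function, its smoothness or its variance.
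\begin{itemize}
\item Every non-Gaussian interference leads to an optimal input with discrete modulus (Theorem~\ref{thm:main}).
\item A Gaussian input is optimal only in Gaussian noise (Theorem~\ref{thm:gauss}). Here the noise need not contain a thermal component.
\item The number of rings changes from finite to infinite at a single threshold power (Theorem~\ref{thm:count}). This covers the borderline case in which the cost and the logarithm of the noise density grow at the same rate.
\end{itemize}
In particular, we obtain a complete proof of~\cite[Theorem~1]{STD}.

The main step is Proposition~\ref{prop:rigid}. The output density is an entire function of order at most two. We show that~\eqref{eq:intro} leaves it no complex zeros, which forces it to be Gaussian.

For the real channel our result is partial. Theorem~\ref{thm:real} covers every interference without a bounded density, but not all interference.

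\subsection{Paper organization}

Section~\ref{sec:model} sets up the channel and its optimality conditions. Section~\ref{sec:main} proves the main result, and Section~\ref{sec:real} treats the real channel. Section~\ref{sec:count} finds the threshold and gives examples. Section~\ref{sec:concl} concludes. The lemmas are proved in the Appendices.

\section{Problem formulation and preliminary results}
\label{sec:model}

We identify $\mathbb{C}^m$ with $\R^d$, $d=2m$. The statements of this section hold for every $d\ge1$. A random vector is \emph{isotropic} if its law is invariant under all orthogonal maps. In $\mathbb{C}$ this means a uniform phase that is independent of the modulus. Constants count as Gaussian. Logarithms are natural, and $A$ denotes a finite constant that may change from line to line.

\subsection{System model}

The channel is memoryless, with
\begin{equation}
Y=X+N,\qquad N=W+Z,\qquad \E|X|^2\le\snr .
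\label{eq:channel}
\end{equation}
The input $X$, the interference $W$ and the thermal noise $Z$ are independent, and $Z$ has density $\varphi(y)=\pi^{-d/2}e^{-|y|^2}$. We write $f_N$ for the density of $N$.

Throughout the paper, the differential entropy $h(N)$ is assumed finite. For~\eqref{eq:channel} this holds whenever $\E\log(1+|W|)<\infty$.

We call a density \emph{smoothed} if it equals $\nu*\varphi$ for a probability measure $\nu$. For such a density $f$, put
\[
\ell_f(y):=\Big(\log\frac{\pi^{-d/2}}{f(y)}\Big)^{1/2}.
\]

\begin{lemma}\label{lem:smooth}
Let $f$ be smoothed.
\begin{enumerate}
\item[(a)] $f$ extends to an entire function with $|f(y+i\eta)|\le f(y)e^{|\eta|^2}$.
\item[(b)] $\log f(y)+|y|^2$ is convex.
\item[(c)] $\ell_f$ is $1$-Lipschitz.
\item[(d)] If $\E\,\ell_f(V)^2<\infty$, then $(\E\,\ell_f(x+V)^2)^{1/2}$ is $1$-Lipschitz in $x$ and equals $\ell_f(x)+o(|x|)$ as $|x|\to\infty$.
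\end{enumerate}
\end{lemma}

\subsection{Channel Capacity}

The capacity is $\CAP(\snr)=\sup I(X;Y)$, taken over inputs with $\E|X|^2\le\snr$. For a smoothed density $f$, define
\begin{equation}
g(x;f):=D\big(f_N(\cdot-x)\,\|\,f\big)=\E\,\ell_f(x+N)^2+\tfrac d2\log\pi-h(N).
\label{eq:g}
\end{equation}
The next lemma is the Karush--Kuhn--Tucker (KKT) condition of~\cite{smith}, in the generality that we need.

\begin{lemma}\label{lem:kkt}
Let $N$ be any noise of finite entropy, not necessarily of the form $W+Z$. Suppose that the input law $\mu$ attains $\CAP(\snr)<\infty$ for some $\snr>0$, and that its output density $f$ is smoothed. Then $\CAP$ is finite and concave, $\mu$ has power $\snr$, and all optimal inputs induce the same output density. Every supergradient $\lambda$ of $\CAP$ at $\snr$ is positive and satisfies
\begin{equation}
g(x;f)\le\CAP(\snr)+\lambda(|x|^2-\snr),\qquad x\in\R^d,
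\label{eq:kkt}
\end{equation}
with equality on the support of $\mu$.
\end{lemma}

\begin{lemma}\label{lem:exist}
For the channel~\eqref{eq:channel} and every $\snr>0$, the optimal input exists and is unique. Its output density $f$ is smoothed, and $g(\cdot\,;f)$ extends to an entire function. The capacity is strictly concave in $\snr>0$.
\end{lemma}

\subsection{Equality in the KKT condition}

The case to be ruled out is that~\eqref{eq:kkt} holds with equality everywhere. In that case the output density is within constant factors of a Gaussian density.

\begin{lemma}\label{lem:flat}
In the setting of Lemma~\ref{lem:kkt}, suppose that~\eqref{eq:kkt} is an equality for all $x$. Then $\E|N|^2<\infty$. Translate $N$ so that $\E N=0$. For a suitable constant $c$, the function $\psi(y)=\log f(y)+\lambda|y|^2+c$ is bounded and satisfies
\begin{equation}
\E\,\psi(x+N)=0,\qquad \int\psi(x+y)f(y)\,dy=0,\qquad x\in\R^d .
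\label{eq:flat}
\end{equation}
\end{lemma}

\section{Main Result}
\label{sec:main}

In this section $d=2m$.

\begin{theorem}\label{thm:main}
Let $W$ in~\eqref{eq:channel} be isotropic and not Gaussian. For every $\snr>0$, the optimal input is unique and isotropic. Its modulus is discrete, with finitely many mass points in any bounded interval.
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $N$ be any isotropic noise in $\mathbb{C}^m$ with finite entropy and $\CAP(\snr)<\infty$. If a nondegenerate Gaussian input achieves $\CAP(\snr)$, then $N$ is Gaussian. The same conclusion holds if the optimal input is the sum of a nondegenerate Gaussian vector and an independent vector.
\end{theorem}

Both theorems follow from the next proposition.

\begin{proposition}\label{prop:rigid}
Let $f$ be an isotropic smoothed density on $\mathbb{C}^m$, and let $\lambda>0$ and $c\in\R$. If $\psi(y)=\log f(y)+\lambda|y|^2+c$ is bounded and $\psi*f=0$, then $\psi=0$.
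\end{proposition}

We also use Cram\'er's theorem~\cite{cramer}: if a sum of two independent random vectors is Gaussian, then both are Gaussian.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The optimal input is unique by Lemma~\ref{lem:exist}. Its images under orthogonal maps are also optimal, so it is isotropic. The difference of the two sides of~\eqref{eq:kkt} is therefore radial, and it is an entire function of the radius.

Suppose that the support of $|X|$ has an accumulation point. By the Identity Theorem in one variable,~\eqref{eq:kkt} is then an equality for all $x$. Lemma~\ref{lem:flat} and Proposition~\ref{prop:rigid} show that $Y=W+(X+Z)$ is Gaussian. By Cram\'er's theorem $W$ is Gaussian, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
Scale the input and the noise by a common factor, so that the Gaussian part of the input has covariance at least that of $Z$. The output density $f$ is then smoothed, and Lemma~\ref{lem:kkt} applies. The optimal output is unique, so $f$ is isotropic. The input has full support, so~\eqref{eq:kkt} is an equality for all $x$. Lemma~\ref{lem:flat} and Proposition~\ref{prop:rigid} show that $Y$ is Gaussian, and hence so is $N$.
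\end{IEEEproof}

The proof of Proposition~\ref{prop:rigid} needs two facts about Bessel functions. The first is where the even dimension is used.

\begin{lemma}\label{lem:decay}
A bounded smooth radial function on $\R^{2m}$ whose Fourier transform is supported on a sphere of positive radius tends to zero at infinity.
\end{lemma}

For the second, fix a smooth function $\chi_0\ge0$ with integral one and compact support in $(-1,1)$. For $k_0\ge2$ and $0<\delta\le1$, put $\chi(k)=\delta^{-1}\chi_0((k-k_0)/\delta)$ and
\begin{equation}
U(r):=r^m\!\int\!\chi(k)\sqrt k\,J_m(kr)\,dk,\qquad
G(z):=z^m\!\int\!\chi(k)\sqrt k\,H^{(1)}_m(kz)\,dk,
\label{eq:UG}
\end{equation}
where $H^{(1)}_m$ is the Hankel function of the first kind.

\begin{lemma}\label{lem:hankel}
The function $G$ is holomorphic in the upper half plane and continuous on its closure, and $G(r)-G(-r)=2U(r)$ for $r>0$. Let $0<b<b'$. For $k_0\ge2+1/b$,
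\begin{equation}
|G(z)|\le A\,\delta^{-m-1}|z|^{-3/2}e^{-k_0\Ip z},\qquad 0\le\Ip z\le b',\quad |z|\ge b .
\label{eq:Gbound}
\end{equation}
For each fixed $\zeta$ with $\Ip\zeta=b$,
\begin{equation}
G(\zeta)=\zeta^{m-1/2}e^{ik_0\zeta}\big(a_0+O(\delta+1/k_0)\big).
\label{eq:Gvalue}
\end{equation}
Here $a_0\ne0$ depends only on $m$, and no constant depends on $k_0$ or $\delta$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:rigid}]
Write $\psi(r)$, $r\in\R$, for the even function obtained by restricting $\psi$ to a line through the origin. By Lemma~\ref{lem:smooth}(a), $p:=e^{\psi}$ extends to an even entire function of one variable, with
\begin{equation}
|p(s+it)|\le Ae^{t^2},\qquad p(s)\ge 1/A,\qquad s,t\in\R .
\label{eq:p}
\end{equation}
By Cauchy's estimates, $\psi'=p'/p$ is bounded on $\R$. We will show that $p$ has no zeros.

\textbf{Step 1} (the spectrum of $\psi$ lies on few spheres).
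The Fourier transform of $f$ is $\Phi(|\omega|)$, where $\Phi(k)=\int f(y)e^{iky_1}dy$. Since $f(y)\le Ae^{-\lambda|y|^2}$, the function $\Phi$ is entire, with $|\Phi(k)|\le Ae^{|k|^2/(4\lambda)}$ and $\Phi(0)=1$. Let $\Lambda$ be its set of positive zeros. Jensen's formula gives
\begin{equation}
\#\big(\Lambda\cap[0,R]\big)\le AR^2,\qquad R\ge1 .
\label{eq:count}
\end{equation}
Let $u$ be a Schwartz function whose Fourier transform has compact support in $\{|\omega|\notin\Lambda\}$. Dividing this transform by $\Phi(|\omega|)$ shows that $u=f*v$ for a Schwartz function $v$. As $f$ is even,
\begin{equation}
\int\psi\,u=\int(\psi*f)\,v=0 .
\label{eq:orth}
\end{equation}
Thus the Fourier transform of $\psi$ is supported on the spheres with radii in $\Lambda$.

\textbf{Step 2} ($p$ has finitely many zeros in each horizontal strip).
Let $\theta$ be a radial Schwartz function with integral one and compactly supported Fourier transform. Put $\theta_\epsilon(y)=\epsilon^{-d}\theta(y/\epsilon)$. The spectrum of $\psi*\theta_\epsilon$ lies on finitely many spheres. A smooth radial partition of unity in frequency writes $\psi*\theta_\epsilon$ as a finite sum of functions covered by Lemma~\ref{lem:decay}. Hence $\psi*\theta_\epsilon$ tends to zero at infinity. Since $\psi$ is Lipschitz, $\psi*\theta_\epsilon\to\psi$ uniformly as $\epsilon\to0$. Therefore $\psi(r)\to0$ as $r\to\pm\infty$.

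By~\eqref{eq:p}, the translates $p(\cdot+s)$, $s\in\R$, are locally uniformly bounded on $\mathbb{C}$. They converge to $1$ on $\R$ as $s\to\pm\infty$. By Vitali's theorem they converge to $1$ locally uniformly on $\mathbb{C}$. In each horizontal strip, therefore, $p$ has finitely many zeros and $p'(z)/p(z)\to0$ as $|\Rp z|\to\infty$.

\textbf{Step 3} (a relation among the lowest zeros).
Suppose that $p$ has a zero. The zeros are non-real and come in conjugate pairs. By Step 2 there is a smallest positive imaginary part $b$ of a zero. It is attained at finitely many zeros $\zeta_1,\dots,\zeta_L$, with multiplicities $n_1,\dots,n_L$. There is also $b'>b$ such that no zero has imaginary part in $(b,b']$.

Take $k_0\ge2+1/b$ and $0<\delta\le1$ such that $(k_0-\delta,k_0+\delta)$ contains no point of $\Lambda$. Put $\mathcal{J}(s)=s^{1-m}J_{m-1}(s)$. The function $\mathcal{J}(k|y|)$ is a constant multiple of the average of $e^{i\omega\cdot y}$ over $|\omega|=k$. So~\eqref{eq:orth} applies to
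\[
u(y)=\int\chi(k)\,k^{m+1/2}\mathcal{J}(k|y|)\,dk .
\]
The identity $\frac{d}{dr}[r^mJ_m(kr)]=kr^mJ_{m-1}(kr)$ gives $r^{2m-1}u(r)=U'(r)$. In polar coordinates,~\eqref{eq:orth} thus reads $\int_0^\infty\psi\,U'\,dr=0$. We have $U(0)=0$, and $U(r)=O(r^{-3/2})$ by Lemma~\ref{lem:hankel}. Integrating by parts and using that $\psi'$ is odd, we get
\[
0=2\int_0^\infty\psi'(r)U(r)\,dr=\int_{\R}\frac{p'(r)}{p(r)}\,G(r)\,dr .
\]
Move the line of integration to $\Ip z=b'$, which is allowed by Step 2 and~\eqref{eq:Gbound}. The residue theorem gives
\[
2\pi\Big|\sum_{l=1}^Ln_lG(\zeta_l)\Big|
=\Big|\int_{\Ip z=b'}\frac{p'(z)}{p(z)}\,G(z)\,dz\Big|
\le A\,\delta^{-m-1}e^{-k_0b'} .
\]
Insert~\eqref{eq:Gvalue} and multiply by $e^{k_0b}$. The result is
\begin{equation}
|T(k_0)|\le A\Big(\delta+\frac1{k_0}+\delta^{-m-1}e^{-k_0(b'-b)}\Big),\qquad
T(k):=\sum_{l=1}^Ln_l\,\zeta_l^{m-1/2}e^{ik\Rp\zeta_l},
\label{eq:T}
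\end{equation}
where $A$ does not depend on $k_0$ or $\delta$.

\textbf{Step 4} (the relation is impossible).
The frequencies $\Rp\zeta_l$ are distinct, and the coefficients of $T$ are nonzero. The mean of $|T|^2$ over $[0,R]$ therefore has a positive limit as $R\to\infty$. Since $T'$ is bounded, there are $\beta>0$, $0<\kappa\le1$ and arbitrarily large $R$ such that $|T|\ge\beta$ on $[R,R+\kappa]$.

By~\eqref{eq:count}, this interval contains an interval $(k_0-\delta,k_0+\delta)$ free of $\Lambda$, with $\delta=\kappa'R^{-2}$ and $\kappa'>0$ independent of $R$. For this choice, the bound in~\eqref{eq:T} tends to zero as $R\to\infty$. This contradicts $|T(k_0)|\ge\beta$.

Hence $p$ has no zeros. By~\eqref{eq:p} and Hadamard's factorization theorem, $\psi(r)$ is a polynomial of degree at most two. It tends to zero at infinity by Step 2, so $\psi=0$.
\end{IEEEproof}

\begin{remark}
Proposition~\ref{prop:rigid} is false if ``smoothed'' is weakened to ``entire''. On $\mathbb{C}$, let $a$ minimize $\int\exp(-|y|^2+aJ_0(|y|))\,dy$. A minimizer exists because $J_0$ takes both signs, and $a\ne0$ because the derivative at zero is positive. Let $f$ be the density proportional to the integrand. Stationarity in $a$ says that the Fourier transform of $f$ vanishes on the unit circle. So $\psi(y)=aJ_0(|y|)$ is nonzero and satisfies $\psi*f=0$.
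\end{remark}

\section{The real-valued channel}
\label{sec:real}

On the real line a bounded function with discrete spectrum need not decay, so Step 2 is not available. The zeros of $p$ still restrict the interference, through a positivity argument.

\begin{theorem}\label{thm:real}
Let $d=1$ in~\eqref{eq:channel}. Suppose that $W$ is not constant and does not have a bounded density. For every $\snr>0$, the optimal input is discrete, with finitely many mass points in any bounded interval.
\end{theorem}

No symmetry is assumed. The theorem covers the real radar term $\sqrt{\inr}\cos\Theta$, every finite constellation with at least two points, and every nonzero interferer that is silent with positive probability.

\begin{IEEEproof}
Suppose that the support has an accumulation point. By Lemma~\ref{lem:exist}, condition~\eqref{eq:kkt} is then an equality on $\R$, and Lemma~\ref{lem:flat} applies. As before, $p=e^\psi$ is entire and satisfies~\eqref{eq:p}.

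By~\eqref{eq:flat}, the bounded continuous function $x\mapsto\E\,\psi(x+W)$ has zero convolution with $\varphi$. The Fourier transform of $\varphi$ has no zeros, so this function vanishes. Differentiating gives
\begin{equation}
\E\,\frac{p'}{p}(z+W)=0,\qquad z\in\R .
\label{eq:meanzero}
\end{equation}

If $p$ has no zeros, then $\psi$ is a bounded polynomial, hence constant. Then $Y$ is Gaussian, and so is $W$ by Cram\'er's theorem. This is excluded, because a Gaussian variable is constant or has a bounded density.

So $p$ has zeros. Let $b$ be the infimum of $|\Ip\zeta|$ over them. By~\eqref{eq:p} and Cauchy's estimates, $b>0$. We use Landau's lemma~\cite[Section~3.9]{titchmarsh}: if $F$ is holomorphic and $|F/F(s)|<e^M$ on $|z-s|\le R$, with $M>1$, then
\[
\frac{F'(z)}{F(z)}=\sum_{F(\zeta)=0,\ |\zeta-s|\le R/2}\frac1{z-\zeta}+O(M/R),\qquad |z-s|\le R/4 .
\]
Apply it to $p$, with $s=\Rp z$ and $R=4b+8$. By~\eqref{eq:p} and Jensen's formula, the error and the number of terms are bounded uniformly in $s$. Hence $p'/p$ is bounded on every closed substrip of $|\Ip z|<b$, and~\eqref{eq:meanzero} extends to that strip by analytic continuation.

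Let $0\le\Ip z<b$. A zero in the upper half plane contributes a positive amount to $\Ip(p'/p)(z)$. A zero in the lower half plane contributes at least $-1/b$. Thus, for every zero $\zeta$ in the upper half plane,
\begin{equation}
\Ip\frac{p'(z)}{p(z)}\ge-A+\frac{\Ip\zeta-\Ip z}{|z-\zeta|^2}\,\mathbf{1}\{|\zeta-\Rp z|\le2b+4\},
\label{eq:herglotz}
\end{equation}
with $A$ independent of $z$ and $\zeta$.

Fix $x\in\R$ and $0<\epsilon<\min(b,1)$. Choose a zero $\zeta$ with $b\le\Ip\zeta<b+\epsilon$, and take $z=\zeta-i\epsilon+W-x$ in~\eqref{eq:herglotz}. On the event $|W-x|\le\epsilon$, the last term is at least $1/(2\epsilon)$. The left side has expectation zero by~\eqref{eq:meanzero}. Therefore
\[
\mathbb{P}(|W-x|\le\epsilon)\le2A\epsilon .
\]
This holds for all $x$ and all small $\epsilon$. So $W$ has a density bounded by $A$, a contradiction.
\end{IEEEproof}

\section{The number of mass points}
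\label{sec:count}

Define the tail exponent of the noise in~\eqref{eq:channel} by
\[
\tau:=\limsup_{|y|\to\infty}\frac{1}{|y|^2}\log\frac1{f_N(y)} .
\]
By Lemma~\ref{lem:smooth}(c), $0\le\tau\le1$. Let $\snr_c\in[0,\infty]$ be the supremum of the powers $\snr>0$ at which $\CAP$ has a supergradient larger than $\tau$. Put $\snr_c=0$ if there is no such power.

\begin{theorem}\label{thm:count}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:real}, the optimal modulus has finitely many mass points if $\snr<\snr_c$, and infinitely many if $\snr>\snr_c$. Moreover:
\begin{enumerate}
\item[(a)] $\snr_c=\infty$ if and only if $\tau=0$;
\item[(b)] $\snr_c=0$ if $\tau=1$;
\item[(c)] $0<\snr_c<\infty$ if $0<\tau<d/(2\E|N|^2)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We compare the growth of the two sides of~\eqref{eq:kkt}, as in~\cite{das,FA,STD}. Let $\mu$ be the optimal input and $f$ its output density. Choose $R$ with $q:=\mu(|x|\le R)>0$. Lemma~\ref{lem:smooth}(c) gives
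\[
\ell_f^2\le(\ell_{f_N}+R)^2+\log(1/q),\qquad\text{and}\qquad \ell_f\ge\ell_{f_N}-R\quad\text{if } q=1 .
\]
By~\eqref{eq:g} and Lemma~\ref{lem:smooth}(d),
\[
\limsup_{|x|\to\infty}\frac{g(x;f)}{|x|^2}\le\tau,
\]
with equality if $\mu$ has bounded support.

If $\snr<\snr_c$, concavity gives $\lambda>\tau$. Then~\eqref{eq:kkt} is strict for large $|x|$, so the support is bounded. If $\snr>\snr_c$, strict concavity gives $\lambda<\tau$. Then a bounded support would violate~\eqref{eq:kkt}. In both cases the number of mass points follows from Theorem~\ref{thm:main} or Theorem~\ref{thm:real}.

Revealing $W$ to the receiver gives $\CAP(\snr)\le\frac d2\log(1+2\snr/d)$. Hence $0<\lambda\le\CAP(\snr)/\snr<1$, and $\lambda\to0$ as $\snr\to\infty$. This proves (a) and (b).

A Gaussian input gives $\CAP(\snr)\ge\frac d2\log(1+\snr/\E|N|^2)$. Under the hypothesis of (c), it follows that $\CAP(\snr)>\tau\snr$ for small $\snr$. Since $\CAP(\snr)\to0$ as $\snr\to0$, some supergradient exceeds $\tau$. Together with (a), this proves (c).
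\end{IEEEproof}

Table~\ref{tab} applies the theorem to common models in $\mathbb{C}$. In the first row, $W$ is bounded, so $\log(1/f_N(y))\sim|y|^2$. In the second, $W$ is a mixture of centered Gaussians with at least two distinct variances, the largest being $v$. Then $\E|N|^2<1+v$, so part (c) applies. In the third, $W$ is a Gaussian scale mixture with unbounded variances, so $f_N$ decays more slowly than every Gaussian density.

\begin{table}[h]
\centering
\caption{Number of rings in the optimal input.}
\label{tab}
\begin{tabular}{|p{7cm}|c|p{5cm}|}
\hline
Interference & $\tau$ & Number of rings\\ \hline
Any nonzero bounded amplitude: one radar~\cite{STD}, several radars, pulsed radars & $1$ & infinite at every power\\ \hline
Finite Gaussian mixture: a pulsed radar with Rayleigh fading & $1/(1+v)$ & finite below a threshold $\snr_c\in(0,\infty)$, infinite above it\\ \hline
Middleton Class A, $K$-distributed, or isotropic $\alpha$-stable with $\alpha<2$ & $0$ & finite at every power\\ \hline
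\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:concl}

Among circularly symmetric noises of finite entropy and finite capacity, only Gaussian noise admits a Gaussian optimal input. When thermal noise is present, every non-Gaussian interference of random phase makes the optimal modulus discrete. Whether the number of rings is finite is decided by comparing the slope of the capacity with the tail exponent of the noise.

We have not settled the real channel when the interference has a bounded density, nor the number of rings at $\snr=\snr_c$. The results also give no formula for the radii.

\section{Appendices}

\subsection{Proof of Lemma~\ref{lem:smooth}}

Parts (a) and (b) are standard, and the gradient bound behind (c) is known from empirical Bayes estimation~\cite{JZ}. Put $F(y)=\pi^{d/2}f(y)=\int e^{-|y-v|^2}d\nu(v)$.

At $y+i\eta$, the holomorphic extension of the integrand has modulus $e^{-|y-v|^2+|\eta|^2}$. This gives (a). The function $e^{|y|^2}F(y)$ is the Laplace transform of a positive measure, hence log-convex. This gives (b).

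Let $\E_y$ denote expectation under the probability measure $e^{-|y-v|^2}d\nu(v)/F(y)$. Then $\nabla\log F=2\E_y[v-y]$, and Jensen's inequality gives
\[
\E_y|v-y|^2\le\log\E_y\,e^{|v-y|^2}=\ell_f(y)^2 .
\]
So $|\nabla\ell_f^2|\le2\ell_f$, and $(\ell_f^2+\epsilon)^{1/2}$ is $1$-Lipschitz for every $\epsilon>0$. This gives (c).

The Lipschitz claim in (d) follows from (c) and Minkowski's inequality. For $|x|\ge1$, part (c) also gives
\[
\frac{|\ell_f(x+V)-\ell_f(x)|}{|x|}\le\min\Big\{\frac{|V|}{|x|},\ \ell_f(V)+\ell_f(0)+2\Big\}.
\]
The right side tends to zero in $L^2$ as $|x|\to\infty$, by dominated convergence. This completes (d).

\subsection{Proof of Lemma~\ref{lem:kkt}}

Write $I(\mu')$ and $f_{\mu'}$ for the mutual information and the output density of an input law $\mu'$. Since $I(\mu)=\int g(x;f)\,d\mu$ is finite, $g(x;f)$ is finite for some $x$. By Lemma~\ref{lem:smooth}, it is then continuous and $O(1+|x|^2)$. For every $\mu'$ of finite power,
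\begin{equation}
I(\mu')=\int g(x;f)\,d\mu'(x)-D(f_{\mu'}\|f).
\label{eq:golden}
\end{equation}
So $\CAP$ is finite everywhere. It is concave because $I$ is.

By the entropy power inequality, adding an independent Gaussian vector to $X$ strictly increases $h(Y)$. Hence $\CAP(\snr')>\CAP(\snr)$ for $\snr'>\snr$, and every supergradient $\lambda$ at $\snr$ is positive. An input $\mu'$ of power $\snr'$ satisfies
\begin{equation}
I(\mu')\le\CAP(\snr)+\lambda(\snr'-\snr).
\label{eq:super}
\end{equation}
Taking $\mu'=\mu$ shows that $\mu$ has power exactly $\snr$.

Now take $\mu_t=(1-t)\mu+t\delta_x$. By~\eqref{eq:golden} and~\eqref{eq:super},
\[
g(x;f)-\CAP(\snr)-\lambda(|x|^2-\snr)\le\frac1tD(f_{\mu_t}\|f)=\int f\,\frac{\Xi(1+t(\rho-1))}{t}\,dy,
\]
where $\rho=f_N(\cdot-x)/f$ and $\Xi(s)=s\log s-s+1$. By convexity of $\Xi$, the integrand decreases to zero as $t\downarrow0$. At $t=1$ its integral is $g(x;f)<\infty$. Dominated convergence proves~\eqref{eq:kkt}.

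The two sides of~\eqref{eq:kkt} are continuous and have the same $\mu$-integral, so they agree on the support of $\mu$. Finally,~\eqref{eq:kkt} and~\eqref{eq:golden} improve~\eqref{eq:super} to
\begin{equation}
I(\mu')\le\CAP(\snr)+\lambda(\snr'-\snr)-D(f_{\mu'}\|f).
\label{eq:stable}
\end{equation}
Every optimal input therefore has output density $f$.

\subsection{Proof of Lemma~\ref{lem:exist}}

All output densities of~\eqref{eq:channel} are smoothed. Finite entropy means that $\E\,\ell_{f_N}(N)^2<\infty$.

\emph{Existence.} Let $q=\gamma*f_N$, where $\gamma$ is the density proportional to $e^{-|x|}$. Restrict the convolution to the unit ball around $x$ and use Lemma~\ref{lem:smooth}(c). This gives
\[
q(x+y)\ge A^{-1}\exp\big(-|x|-(\ell_{f_N}(y)+1)^2\big).
\]
So $0\le g(x;q)\le A+|x|$, and $g(\cdot\,;q)$ is continuous. The input laws of power at most $\snr$ form a weakly compact set. On this set,
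\[
I(\mu)=\int g(x;q)\,d\mu-D(f_\mu\|q).
\]
The first term is bounded and continuous, by uniform integrability. The relative entropy is lower semicontinuous. So $I$ attains a finite maximum, and Lemma~\ref{lem:kkt} applies.

\emph{Uniqueness.} Let $\mu$ be optimal. On its support, equality in~\eqref{eq:kkt} and Lemma~\ref{lem:smooth}(d) give $\ell_f(x)=\sqrt\lambda|x|+o(|x|)$. Since $f_N$ is bounded below on the unit ball, every support point $x$ satisfies
\[
\mu\{x':|x'-x|\le1\}\le Af(x)\le Ae^{-\lambda|x|^2/2}.
\]
Covering $\R^d$ by cubes of diameter one shows that $\mu$ has Gaussian tails. Its characteristic function is therefore entire. Near the origin it equals the ratio of the characteristic functions of $f$ and $f_N$. So $f$ determines $\mu$.

\emph{Analyticity.} By Lemma~\ref{lem:smooth}(c), $\E\,\ell_f(W)^2<\infty$. Up to an additive constant, $g(\cdot\,;f)$ is the convolution of $\varphi$ with $y\mapsto\E\,\ell_f(y+W)^2$. The latter function is $O(1+|y|^2)$, so the convolution is entire.

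\emph{Strict concavity.} Suppose that $\lambda$ is a supergradient at both $\snr$ and $\snr'$. By~\eqref{eq:stable}, the two optimal inputs have the same output density. Their characteristic functions then agree near the origin, so their powers agree. Hence $\snr=\snr'$.

\subsection{Proof of Lemma~\ref{lem:flat}}

By Lemma~\ref{lem:smooth}(d), $\ell_f(x)=\sqrt\lambda|x|+o(|x|)$. So $Y$ has a finite second moment, and so does $N=Y-X$. Translating $N$ translates $f$ by the same vector and leaves $g$ unchanged. We may therefore assume $\E N=0$.

Equality in~\eqref{eq:kkt} says that $\E\log f(x+N)+\lambda|x|^2$ is constant. Also $\E|x+N|^2=|x|^2+\E|N|^2$. So the first identity in~\eqref{eq:flat} holds for a suitable $c$.

For fixed $x$, the function $w(y)=\psi(x+y)+|y|^2$ is convex, by Lemma~\ref{lem:smooth}(b). Jensen's inequality gives
\[
\psi(x)=w(0)\le\E\,w(N)=\E|N|^2=:B .
\]
Tonelli's theorem, applied to $B-\psi\ge0$ and $Y=X+N$, now gives
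\[
\int\big(B-\psi(x+y)\big)f(y)\,dy=B .
\]
This is the second identity in~\eqref{eq:flat}. Since $f$ is bounded below on $|y|\le2$, it also shows that $\int_{|y|\le2}|w(y)|\,dy\le A$, uniformly in $x$. Convexity gives $w(0)\ge2w(y)-w(2y)$. Averaging over $|y|\le1$ yields $\psi(x)\ge-A$.

\subsection{Proofs of Lemmas~\ref{lem:decay} and~\ref{lem:hankel}}

We use Hankel's expansion~\cite[Section~10.17]{DLMF}. For a fixed integer $n\ge0$,
\begin{equation}
H^{(1)}_n(w)=w^{-1/2}e^{iw}a(w),\qquad a(w)=a_0+O(1/|w|),\qquad a_0\ne0,
\label{eq:hankel}
\end{equation}
uniformly for $|w|\ge1/2$ and $-\pi/2\le\arg w\le3\pi/2$. By Cauchy's estimates,
\begin{equation}
|a^{(j)}(w)|\le A_j|w|^{-j},\qquad |w|\ge1,\quad 0\le\arg w\le\pi,\quad j\ge0 .
\label{eq:symbol}
\end{equation}

\emph{Lemma~\ref{lem:decay}.} Let $u$ be the function and $k>0$ the radius of the sphere. The Fourier transform of $u$ is a compactly supported distribution, so it has finite order. It is therefore annihilated by $(|\omega|^2-k^2)^M$ for some $M$. That is, $(\Delta+k^2)^Mu=0$.

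Put $v_j(r)=\partial_k^j\mathcal{J}(kr)=r^j\mathcal{J}^{(j)}(kr)$. The smooth radial solutions of $(\Delta+k^2)v=0$ are the multiples of $v_0$. Differentiating this equation in $k$ gives
\[
(\Delta+k^2)v_j=-2jk\,v_{j-1}-j(j-1)\,v_{j-2}.
\]
By induction on $M$, $u$ is a linear combination of $v_0,\dots,v_{M-1}$.

On the positive axis $J_{m-1}=\Rp H^{(1)}_{m-1}$. So~\eqref{eq:hankel} and~\eqref{eq:symbol} give
\[
v_j(r)=c_j\,r^{j-m+1/2}\big(\cos(kr+\vartheta_j)+O(1/r)\big),\qquad c_j\ne0 .
\]
If the largest index occurring in $u$ were at least $m$, then $u$ would be unbounded. Hence $u(r)=O(r^{-1/2})$.

\emph{Lemma~\ref{lem:hankel}.} Since $m\ge1$, the function $w^mH_m^{(1)}(w)$ has a finite limit at zero. This gives the continuity of $G$ on the closed half plane. For $s>0$ we have~\cite[Sections~10.4 and~10.11]{DLMF}
\[
H^{(1)}_m(e^{i\pi}s)=-(-1)^mH^{(2)}_m(s),\qquad H_m^{(1)}(s)+H_m^{(2)}(s)=2J_m(s).
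\]
These identities give $G(r)-G(-r)=2U(r)$.

By~\eqref{eq:UG} and~\eqref{eq:hankel},
\[
G(z)=z^{m-1/2}\int\chi(k)\,a(kz)\,e^{ikz}\,dk .
\]
For $|z|\ge b$ and $k$ in the support of $\chi$, we have $k\ge1$ and $|kz|\ge1$. By~\eqref{eq:symbol}, each $k$-derivative of $a(kz)$ is bounded uniformly in $k$ and $z$. Also $\int|\chi^{(j)}|=O(\delta^{-j})$, and $|e^{ikz}|\le e^{b'}e^{-k_0\Ip z}$ for $0\le\Ip z\le b'$. Integrating by parts $m+1$ times proves~\eqref{eq:Gbound}.

Finally, on the support of $\chi$ we have $a(k\zeta)e^{i(k-k_0)\zeta}=a_0+O(\delta+1/k_0)$. This proves~\eqref{eq:Gvalue}.

\end{document}
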